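\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\co}{\mathcal O}
\newcommand{\ul}{\underline}
\newcommand{\tl}{\widetilde}
\newcommand{\hP}{\widehat{\Pi}(\rho)}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\St}{\mathrm{St}}
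\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{$\cL$-invariants, Kummer classes, and local-global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of Ding's Colmez-Greenberg-Stevens formula for partially de Rham families, and of the local-global compatibility theorems for Shimura curves which he derived from it. The formula is read off from one Kummer class, with no separate critical case. The global theorems come from a finite projective module over a polydisc of weights.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $L$ be a finite extension of $\Q_p$, $E$ a sufficiently large coefficient field, and $S$ the set of embeddings of $L$ in $E$. A $2$-dimensional semi-stable non-crystalline representation $V$ of $\Gal_L$ divides $S$ into a set $S_c(V)$ of critical embeddings and its complement $S_n(V)$. It has a Fontaine-Mazur invariant $\cL_\sigma\in E$ for each $\sigma\in S_n(V)$. Ding \cite{Di} showed how these invariants constrain families through $V$, and then located them in completed cohomology. We give simpler proofs of his three theorems, in their original generality. The first is local.

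\begin{theorem}[cf. Cor.~\ref{cor:family}]\label{thm:A}
Let $V$ be a rank $2$ family of representations of $\Gal_L$ over an affinoid $E$-algebra $R$, and let $z$ be an $E$-point of $R$. Assume that
\begin{enumerate}
\item there is an exact sequence $0\to\cR_R(\delta_1)\to D_{\rig}(V)\to\cR_R(\delta_2)\to0$, with $\delta_i:L^\times\to R^\times$;
\item $V_z$ is semi-stable and non-crystalline, with invariants $(\cL_\sigma)_{\sigma\in S_n(V_z)}$;
\item $V$ is $S_c(V_z)$-de Rham.
\end{enumerate}
Then the following element of $\Omega^1_{R/E}$ is zero at $z$:
\[
d\log\big(\delta_1\delta_2^{-1}(p)\big)+\sum_{\sigma\in S_n(V_z)}\cL_\sigma\,d\wt(\delta_1\delta_2^{-1})_\sigma .
\]
\end{theorem}

For ordinary representations of $\Gal_{\Q_p}$ this is due to Greenberg and Stevens \cite{GS}. Colmez \cite{Co} treated trianguline representations, Pottharst \cite{Po} treated $(\varphi,\Gamma)$-modules, and Zhang \cite{Zh} treated general $L$ with $S_c=\emptyset$. Ding's proof computes the cohomology of rank one $B$-pairs and its partially de Rham subspaces, and reduces the critical case to the non-critical one by raising weights. We keep his idea of changing the lattice, and our last step is the cup product used in \cite{GS} and \cite{Po}. But we pass directly to ordinary Galois cohomology, by the fundamental exact sequence. No cohomology of $B$-pairs, duality theorem or dimension count is needed. The argument also allows the triangulation to be non-saturated at critical embeddings (Thm.~\ref{thm:local}), which removes the most delicate case of the global proof in \cite{Di}.

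Now let $F$ be a totally real field with a single place $\wp$ above $p$, and take $L=F_\wp$. Consider the Shimura curves of a quaternion algebra over $F$ which is split at $\wp$ and at exactly one real place. Let $\tl H^1$ be their completed cohomology at some tame level. Let $\rho$ be a $2$-dimensional representation of $\Gal_F$ occurring in their classical cohomology, with absolutely irreducible reduction, and put $\hP=\Hom_{\Gal_F}(\rho,\tl H^1)$. Suppose that $\rho_\wp$ is semi-stable and non-crystalline, with Frobenius eigenvalues $\alpha,q\alpha$ and Hodge-Tate weights $\ul h$ as in \S\ref{sec:setup}. The representations of $\GL_2(L)$ in the next two statements are recalled in \S\ref{sec:breuil}.

\begin{theorem}[cf. Thm.~\ref{thm:global} (2), (3)]\label{thm:B}
For $\ul\cL'\in E^{S_n(\rho_\wp)}$, the representation $\Sigma(\alpha,\ul h,\ul\cL')$ embeds in $\hP_{\Q_p\text{-}\mathrm{an}}$ if and only if $\ul\cL'$ is the tuple of Fontaine-Mazur invariants of $\rho_\wp$.
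\end{theorem}

\begin{theorem}[cf. Thm.~\ref{thm:global} (1)]\label{thm:C}
The companion representation $I^c_\tau(\alpha,\ul h)$ embeds in $\hP$ if and only if $\tau\in S_c(\rho_\wp)$.
\end{theorem}

The proofs in \cite{Di}, like those in \cite{Di2} for the non-critical case, use the Jacquet functor, eigenvarieties and their \'etaleness, an adjunction formula in families, and global triangulation. We use none of these. A map from a principal series to $\tl H^1$ is the same as a $U$-eigenvector in a space of Iwahori-equivariant maps. Near our eigenvalue these spaces form a finite projective module $M$ over a polydisc. Since $\Gal_F$ already acts on $M$, no family of Galois representations has to be constructed. The three properties of $M$ that we need are Zariski closed conditions which hold at classical weights.

The description by $U$-eigenvectors is the rank one case of the Kohlhaase-Schraen resolution \cite{KS}. Its use for $\cL$-invariants is due to Gehrmann and Rosso \cite{GR}, whose work is the closest to our global argument; see also \cite{GP,BGW}. They work with trivial coefficients and an \'etale weight map. The construction of $M$ follows the overconvergent cohomology of Ash-Stevens and Hansen \cite{Ha}. The density arguments are modelled on \cite{BC,Sh} and \cite[\S6]{KPX}. That a critical embedding forces a constant weight is an idea of Bergdall \cite{Bergd}, also used in \cite{Di}. For a geometric approach to related questions, see \cite{QS}.

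Sections \ref{sec:FM} and \ref{sec:formula} prove Thm.~\ref{thm:A}. Section \ref{sec:breuil} concerns principal series, and \S\ref{sec:global} proves Thms.~\ref{thm:B} and \ref{thm:C}. Only definitions are taken from \cite{Di}.

\section{Fontaine-Mazur $\cL$-invariants}\label{sec:FM}
\subsection{Preliminaries on $B$-pairs}
Let $\co$ be the ring of integers of $L$, $\varpi$ a uniformizer, and $q=p^{d_0}$ the order of the residue field. Normalize the valuation $v$ by $v(p)=1$, and put $\log_\sigma=\sigma\circ\log$ with $\log p=0$. Let $\unr(a)$ be the unramified character with value $a$ at $\varpi$. The Artin map sends $\varpi$ to a geometric Frobenius, so $\chi_{\cyc}=\unr(q^{-1})\prod_\sigma\sigma$; its Hodge-Tate weights are $-1$. The derivative of a character in the direction $\sigma$ is written $\wt(\cdot)_\sigma$. A continuous additive character $\psi:L^\times\to E$ has the form
\begin{equation}\label{eq:psi}
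\psi=\psi(p)\,v+\sum_{\sigma\in S}\wt(\psi)_\sigma\log_\sigma .
\end{equation}
Kummer theory identifies $H^1(\Gal_L,E(1))$ with $\widehat{L^\times}\otimes_{\Z_p}E$, where the hat denotes $p$-adic completion. By local class field theory \cite[XIV, \S1]{Se},
\begin{equation}\label{eq:cft}
\psi\cup Q=\pm\psi(Q)\in H^2(\Gal_L,E(1))=E .
\end{equation}

Let $A$ be $E$ or $E[\epsilon]$, with $\epsilon^2=0$. We identify $(\varphi,\Gamma)$-modules over $\cR_A$ with $A$-$B$-pairs $W=(W_e,W_{\dR}^+)$ \cite{Be,Na,Na2}. Here $W_e$ and $W^+_{\dR}$ are semilinear representations over $B_e\otimes A$ and $B_{\dR}^+\otimes A$, with a common extension of scalars $W_{\dR}$ to $B_{\dR}$. A subscript $\sigma$ denotes the component on which $L$ acts through $\sigma$.

Write $B_A(\delta)$ for the pair corresponding to $\cR_A(\delta)$. It comes from $A(\delta)$ when $\delta$ is a Galois character. Multiplying $\delta$ by $\sigma^k$ leaves $W_e$ unchanged and multiplies $W^+_{\dR,\sigma}$ by $t^k$.

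A pair is \emph{$\sigma$-de Rham} if $W_{\dR,\sigma}$ is generated by its Galois invariants. This property passes to subquotients, duals and tensor products, and taking invariants is exact on such $W_{\dR,\sigma}$. We use the fundamental exact sequence and Tate's vanishing theorem:
\begin{gather}
B_e+B_{\dR}^+=B_{\dR},\qquad B_e\cap B_{\dR}^+=\Q_p;\label{eq:fund}\\
H^i(\Gal_L,t^kB_{\dR}^+)=0\quad(k\ge1,\ i=0,1),\qquad H^0(\Gal_L,B_{\dR}/t^kB_{\dR}^+)=0\quad(k\le0).\label{eq:tate}
\end{gather}

\subsection{Kummer classes and $\cL$-invariants}\label{sec:kummer}
Let $T$ be a rank one representation of $\Gal_L$ over $A$. Suppose given an extension
\begin{equation}\label{eq:ext}
0\to B_e\otimes T\to X_e\to B_e\otimes A\to0
\end{equation}
and an invariant vector $y\in X_{\dR}$ lifting $1$. By \eqref{eq:fund} there is a lift $x\in X_e$ of $1$, unique up to $T$, with $x-y\in B_{\dR}^+\otimes T$. Then
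\[
gx-x=g(x-y)-(x-y)\in(B_e\otimes T)\cap(B_{\dR}^+\otimes T)=T .
\]
This cocycle defines a class $c(y)\in H^1(\Gal_L,T)$. The construction commutes with reduction modulo $\epsilon$.

Now let $W$ be a de Rham $E$-$B$-pair with a triangulation
\begin{equation}\label{eq:tri}
0\to B_E(\delta_1)\to W\to B_E(\delta_2)\to0,\qquad \delta_1\delta_2^{-1}=\chi_{\cyc}\prod_\sigma\sigma^{k_\sigma-1},\quad k_\sigma\in\Z .
\end{equation}
Such a triangulation is called \emph{special}. The triangulation of a semi-stable non-crystalline representation is always special \cite[\S4]{Na}. Put $S_n=\{\sigma\mid k_\sigma\ge1\}$ and $S_c=S\setminus S_n$.

Let $X=W\otimes B_E(\delta_2^{-1})$. Then $X_e$ is an extension \eqref{eq:ext} with $T=E(1)$, and $X^+_{\dR,\sigma}$ is an extension of $B^+_{\dR,\sigma}$ by $t^{k_\sigma}B^+_{\dR,\sigma}$. Call an invariant lift $y\in X_{\dR}^+$ of $1$ a \emph{section}. By \eqref{eq:tate}, $y_\sigma$ exists and is unique for $\sigma\in S_n$. For $\sigma\in S_c$ there are invariant lifts in $X_{\dR,\sigma}$ because $X$ is de Rham, and they all lie in $X^+_{\dR,\sigma}$ by \eqref{eq:tate}.

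\begin{definition}\label{def:L}
Choose a section $y$ and put $Q=c(y)\in\widehat{L^\times}\otimes E$. For $\sigma\in S_n$ put $\cL_\sigma=\log_\sigma(Q)/v(Q)$ if $v(Q)\ne0$, and $\cL_\sigma=\log_\sigma(Q)$ otherwise.
\end{definition}

Changing $y$ changes $Q$ by the Bloch-Kato exponential of an element of $\bigoplus_{\sigma\in S_c}D_{\dR}(E(1))_\sigma$. This is the usual exponential \cite[Ex.~3.10.1]{BK}, so $v(Q)$ and the $\cL_\sigma$ do not change. The pair $X$ has the same $X_e$ as the Kummer extension of $Q$. It is therefore crystalline if and only if $v(Q)=0$.

\begin{remark}
These are the invariants of \cite[\S1.3]{Di}. There $\delta_1\delta_2^{-1}$ is changed to a character $\chi^\sharp$ by replacing each $k_\sigma$ with $\max(k_\sigma,1)$. The class of $X$ is lifted to an extension by $B_E(\chi^\sharp)$, and the lift is paired with $\log_\sigma$ and $v$. The pair $\big(X_e,\ (B_{\dR}^+\otimes E)y+B_E(\chi^\sharp)^+_{\dR}\big)$ is such a lift. Its push-out along $B_E(\chi^\sharp)\to B_E(\chi_{\cyc})$ is the Galois representation $E(1)+Ex$, of class $Q$. So the two definitions agree by \eqref{eq:cft}, up to the common scalar allowed in the crystalline case.
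\end{remark}

\section{$\cL$-invariants and partially de Rham families}\label{sec:formula}
Let $W$ be as in \eqref{eq:tri}, let $A=E[\epsilon]$, and put $\tl\delta_i=\delta_i(1+\epsilon\psi_i)$ for additive characters $\psi_1,\psi_2$.

\begin{theorem}\label{thm:local}
Let $\tl W$ be an $S_c$-de Rham deformation of $W$ to $A$, with determinant $B_A(\tl\delta_1\tl\delta_2)$. Suppose that, for some $\nu=\prod_{\sigma\in S_c}\sigma^{r_\sigma}$ with all $r_\sigma\ge0$, the natural map $B_E(\delta_1\nu)\to B_E(\delta_1)\to W$ lifts to a map $j:B_A(\tl\delta_1\nu)\to\tl W$. Then $\psi=\psi_1-\psi_2$ satisfies
\[
\psi(p)\,v(Q)+\sum_{\sigma\in S_n}\wt(\psi)_\sigma\log_\sigma(Q)=0 .
\]
\end{theorem}

\begin{proof}
On the $B_e$-components, and on the $B^+_{\dR,\sigma}$-components with $\sigma\in S_n$, the map $j$ is a split injection of modules, because it is so modulo $\epsilon$. The determinant identifies its cokernel there with the corresponding component of $B_A(\tl\delta_2)$. In particular both $B_A(\tl\delta_i)$ are $S_c$-de Rham. Their Sen weights at $\sigma\in S_c$ are thus integers, so $\wt(\psi)_\sigma=0$ for these $\sigma$.

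Put $\tl X=\tl W\otimes B_A(\tl\delta_2^{-1})$. Then $\tl X_e$ is an extension \eqref{eq:ext} with $T=A(\chi_{\cyc}(1+\epsilon\psi))$. For $\sigma\in S_c$, there is an invariant lift $\tl y_\sigma\in\tl X_{\dR,\sigma}$ of $1$, since $\tl X$ is $\sigma$-de Rham. For $\sigma\in S_n$, there is one in $\tl X^+_{\dR,\sigma}$ by \eqref{eq:tate}, since the kernel of $\tl X^+_{\dR,\sigma}\to B^+_{\dR,\sigma}\otimes_EA$ is an extension of $t^{k_\sigma}B^+_{\dR,\sigma}$ by itself.

The reduction of $\tl y=(\tl y_\sigma)$ is a section of $X$, which we use to define $Q$. Then $c(\tl y)\in H^1(\Gal_L,T)$ lifts $Q$. The connecting map of $0\to E(1)\to T\to E(1)\to0$ is the cup product with $\psi$. Hence $\psi(Q)=0$ by \eqref{eq:cft}, and \eqref{eq:psi} gives the formula.
\end{proof}

\begin{corollary}\label{cor:family}
Thm.~\ref{thm:A} holds. If $V_z$ is instead crystalline and its triangulation is special, the same statement holds without the term $d\log(\delta_1\delta_2^{-1}(p))$.
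\end{corollary}

\begin{proof}
A differential form vanishes at $z$ if every tangent vector at $z$ kills it. The pull-back of $V$ along such a vector is $S_c$-de Rham (App.~\ref{app} checks this against the definition in \cite{Di}). Apply Thm.~\ref{thm:local} to it, with $\nu=1$. The numbers $\psi(p)$ and $\wt(\psi)_\sigma$ are the values of $d\log(\delta_1\delta_2^{-1}(p))$ and $d\wt(\delta_1\delta_2^{-1})_\sigma$ on the tangent vector.
\end{proof}

\section{Breuil's $\cL$-invariants}\label{sec:breuil}
\subsection{Principal series}
Let $G=\GL_2(L)$, with centre $Z$ and lower triangular subgroup $\overline B$. Let $I\subset\GL_2(\co)$ be the subgroup of matrices which are upper triangular modulo $\varpi$. All homomorphisms below are continuous and $E$-linear.

For a character $\chi=\chi_1\otimes\chi_2$ of the diagonal torus, we view $f\in(\Ind_{\overline B}^G\chi)^{\Q_p\text{-}\mathrm{an}}$ as the function $f(x)=f\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The action is
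\begin{equation}\label{eq:action}
(gf)(x)=\chi_2(\det g)\,(\chi_1\chi_2^{-1})(a+cx)\,f\Big(\frac{b+dx}{a+cx}\Big),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}
Let $\chi$ be \emph{spherical}, that is, unramified times algebraic. Put $n_\sigma=\wt(\chi_1\chi_2^{-1})_\sigma$, and let $J\subseteq S$ be such that $n_\sigma\ge0$ for $\sigma\notin J$. For an affinoid $E$-algebra $A$, a unit $u\in A^\times$ and a sufficiently small $s\in A^J$, put
\[
\xi_{s,u}=\unr(u)\exp\Big(\sum_{\sigma\in J}s_\sigma\log_\sigma\Big),\qquad \chi_{s,u}=\chi_1\xi_{s,u}\otimes\chi_2\xi_{s,u}^{-1}.
\]
Let $\cA_s$ be the Banach space of power series in the variables $\sigma(x)$, with coefficients in $A$ tending to $0$, and of degree at most $n_\sigma$ in $\sigma(x)$ for $\sigma\notin J$. We regard them as functions on $\co$, extended by zero. Formula \eqref{eq:action} for $\chi_{s,u}$ defines a continuous action of $IZ$ on $\cA_s$. It is independent of $u$ and isometric on $I$.

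For $A$ finite over $E$, let $I_J(\chi_{s,u})$ be the subrepresentation of the principal series consisting of the functions which are locally given by such series. It is a locally $J$-analytic principal series tensored with an algebraic representation. For $J=\emptyset$ it is locally algebraic, and we write $\cP$ for the space of polynomials $\cA_s$.

Let $\Pi$ be a representation of $G$ with the same central character as $\chi$. Put $h_b=\left(\begin{smallmatrix}1&b\\0&\varpi\end{smallmatrix}\right)$, and define an operator $U$ on $\Hom_I(\cA_s,\Pi)$ by
\begin{equation}\label{eq:U}
(U\phi)(f)=\sum_{b\in\co/\varpi}h_b^{-1}\,\phi\big((\chi_2\xi_{s,1}^{-1})(\varpi)\,f(b+\varpi x)\big).
\end{equation}
The algebra $A$ acts on this space through $\cA_s$.

\begin{lemma}[cf. \cite{KS}]\label{lem:frob}
Restriction identifies $\Hom_G(I_J(\chi_{s,u}),\Pi)$ with $\{\phi\in\Hom_I(\cA_s,\Pi)\mid U\phi=u\phi\}$.
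\end{lemma}

\begin{proof}
Call the $G$-translates of $\co\subset\mathbb P^1(L)$ \emph{discs}. The stabilizer of $\co$ is $IZ$. So $\phi$ defines, for each disc $D$, a map $\phi_D=g\phi g^{-1}$ on $\cA(D)=g\cA_s$, where $g$ carries $\co$ to $D$. By \eqref{eq:action}, the equation $U\phi=u\phi$ says exactly that $\phi_D(f)=\sum_{D'}\phi_{D'}(f1_{D'})$, where $D'$ runs over the $q$ maximal proper subdiscs of $D$. This is clearly necessary for $\phi$ to extend.

Conversely, $I_J(\chi_{s,u})$ is the inductive limit of the spaces $\bigoplus_D\cA(D)$, over the finite partitions of $\mathbb P^1(L)$ into discs. Any two partitions have a common refinement obtained by repeated subdivision. Hence $f\mapsto\sum_D\phi_D(f1_D)$ is well defined. It is the unique $G$-equivariant extension of $\phi$.
\end{proof}

\subsection{The extensions}
Fix $\alpha\in E^\times$ and integers $\ul h=(k_{1,\sigma}<k_{2,\sigma})_\sigma$, and put
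\begin{equation}\label{eq:chi}
\chi=\unr(\alpha)\prod_\sigma\sigma^{-k_{1,\sigma}}\otimes\unr(\alpha)\prod_\sigma\sigma^{1-k_{2,\sigma}},\qquad \chi^\tau=\chi\cdot(\tau^{-n_\tau-1}\otimes\tau^{n_\tau+1}).
\end{equation}
Thus $n_\sigma+1=k_{2,\sigma}-k_{1,\sigma}$. The representation $I_\emptyset(\chi)$ has an irreducible finite-dimensional subrepresentation $\cF$. The quotient is the locally algebraic Steinberg representation $\St=\St(\alpha,\ul h)$. We use the following facts from \cite[\S2]{Sch} and \cite[Thm.~4.1]{Br}. For $\tau\in J$, differentiating $n_\tau+1$ times in $\tau(x)$ gives an exact sequence
\begin{equation}\label{eq:bgg}
0\to I_{J\setminus\{\tau\}}(\chi)\to I_J(\chi)\to I_J(\chi^\tau)\to0 .
\end{equation}
The representation $I_\tau^c(\alpha,\ul h):=I_{\{\tau\}}(\chi^\tau)$ is topologically irreducible. The quotient $\Sigma_J:=I_J(\chi)/\cF$ has finite length and socle $\St$.

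Let $\psi$ lie in the span of $v$ and the $\log_\sigma$ with $\sigma\in J$. Put $\chi_\psi=\chi_1(1+\epsilon\psi)\otimes\chi_2(1-\epsilon\psi)$. Let $\Sigma_J(\psi)$ be the preimage of $\cF$ under $I_J(\chi_\psi)\to I_J(\chi)$, modulo $\epsilon\cF$. It is an extension of $\cF$ by $\Sigma_J$ whose class is linear in $\psi$. For $\ul\cL\in E^J$, the Breuil-Schraen representation $\Sigma(\alpha,\ul h,\ul\cL)$ is the amalgamated sum over $\Sigma_J$ of the $\Sigma_J(\log_\tau-\cL_\tau v)$ for $\tau\in J$.

\begin{lemma}[cf. \cite{Sch}]\label{lem:nonsplit}
If $\psi\ne0$, the extension $\Sigma_J(\psi)$ does not split.
\end{lemma}

\begin{proof}
A splitting gives a subrepresentation of $I_J(\chi_\psi)$ which is an extension of $\cF$ by $\epsilon\cF$. Evaluation at $1\in G$ maps it onto $E[\epsilon]$, on which the torus acts by $\chi_\psi$. Finite-dimensional locally analytic representations of $\SL_2(L)$ are algebraic, so $\mathrm{diag}(a,a^{-1})$ acts semisimply. Hence $\psi=0$.
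\end{proof}

\section{Local-global compatibility}\label{sec:global}
\subsection{Setup and notations}\label{sec:setup}
Keep the global notation of the introduction, with a tame level $K^p$ such that $K^p\GL_2(\co)$ is neat. As in \cite[\S4.3]{Di}, $\rho$ occurs in the cohomology of level $K^p$ with weights $k_\sigma\in2\Z_{\ge1}$ and $w\in2\Z$. Its Hodge-Tate weights are $(k_{1,\sigma},k_{2,\sigma})=(\frac{w-k_\sigma+2}2,\frac{w+k_\sigma}2)$, and $\varphi^{d_0}$ has eigenvalues $\alpha,q\alpha$ on $D_{\mathrm{st}}(\rho_\wp)$. The line $D_{\cris}(\rho_\wp)$ has eigenvalue $\alpha$, and $\sigma\in S_c$ means that its $\sigma$-component lies in $\Fil^{k_{2,\sigma}}$. Since $H^0=D_{\cris}^{\varphi=1}\cap\Fil^0$, the space of maps
\begin{equation}\label{eq:hom}
\cR_E\Big(\unr(\alpha)\prod_{\sigma\notin S'}\sigma^{-k_{1,\sigma}}\prod_{\sigma\in S'}\sigma^{-k_{2,\sigma}}\Big)\longrightarrow D_{\rig}(\rho_\wp)
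\end{equation}
is a line if $S'\subseteq S_c$, and is zero otherwise. The case $S'=S_c$ gives the triangulation.

Let $\cH$ be the unramified Hecke algebra and $\lambda$ its character attached to $\rho$. The adelic centre acts on $\tl H^1$ through a profinite group in which $1+2\varpi\co$ has open image. Let $\omega$ be its character attached to $\rho$, and let $\Pi$ be the $\omega$-eigenspace in the localization $\tl H^1_{\overline\rho}$. We use three standard facts about $\Pi$.

\begin{enumerate}
\item[(H1)] (\cite{Em}, \cite[Cor.~5.8]{New}.) $\Pi$ is an admissible unitary Banach representation of $G$, with commuting continuous actions of $\Gal_F$ and $\cH$. As a representation of $H=\{g\in\SL_2(\co)\mid g\equiv1\bmod2\varpi\}$, it is a direct summand of some $\mathcal C(H,E)^{\oplus r}$.

\item[(H2)] (Eichler-Shimura, \cite{Ca}.) If $g$ is a geometric Frobenius at a good place $\mathfrak l$, then $g+\det\rho(g)\,g^{-1}=T_{\mathfrak l}$ on $\Pi$. By \cite{BLR}, $\Pi^{\cH=\lambda}=\rho\otimes\hP$.

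\item[(H3)] (\cite[Prop.~5.2]{New}, \cite{Ca,Sa}.) Let $\cW$ be an irreducible algebraic representation. The locally $\cW$-algebraic vectors of $\Pi\otimes\overline E$ form a direct sum of spaces $\rho_f\otimes(\pi_f\otimes\cW)$, on each of which $\cH$ acts by a character. Here $\rho_f$ is irreducible of dimension $2$, and $\pi_f$ is smooth, irreducible and infinite-dimensional. If $\pi_f\otimes\cW\cong I_\emptyset(\theta_1\otimes\theta_2)$ with $\theta_i=\unr(a_i)\prod\sigma^{m_{i,\sigma}}$, then $\rho_{f,\wp}$ is crystalline, with eigenvalues $a_1,qa_2$ and weights $(-m_{1,\sigma},1-m_{2,\sigma})$. The locally algebraic vectors of $\hP$ form a non-zero finite sum of copies of $\St(\alpha,\ul h)$.
\end{enumerate}
In particular $\Hom_G(\cF,\Pi)=0$. We also use two standard facts about a $(\varphi,\Gamma)$-module $D$ over an affinoid algebra $R$.

\begin{enumerate}
\item[(F1)] (\cite[Thms.~4.4.3, 4.4.5]{KPX}.) There is a map $d:P^0\to P^1$ of finite projective $R$-modules such that $H^0(D_A)=\ker(d\otimes A)$, functorially in affinoid $R$-algebras $A$.

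\item[(F2)] (\cite{Fo,BC}.) Let $L_n=L(\mu_{p^n})$ with $n\gg0$. The $\sigma$-component $D_\sigma$ of $D^+_{\mathrm{dif}}(D)$ is finite projective over $(L_n\otimes_{L,\sigma}R)[[t]]$, and its formation is exact and commutes with base change. It has a connection $\nabla$ with $\nabla t=t$, which induces the Sen operator on $D_\sigma/t$. For $R$ finite over $E$, the module $D$ is $\sigma$-de Rham if and only if $D_\sigma[1/t]$ has a horizontal basis. Equivalently, $\nabla$ is semisimple with integer eigenvalues on every $D_\sigma/t^i$.
\end{enumerate}

\subsection{Completed cohomology and families}
In this subsection $J\ne\emptyset$, and $\chi$ is any spherical character with central character $\omega$ and with $n_\sigma\ge0$ for $\sigma\notin J$. Let $R$ be the ring of functions on a small closed polydisc $\Omega$ around $0$, with coordinates $(s_\sigma)_{\sigma\in J}$. A subscript $s$ or $A$ denotes specialization at a point $s\in\Omega(E)$ or along a tangent vector $R\to A=E[\epsilon]$ at $0$.

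\begin{lemma}\label{lem:M}
After shrinking $\Omega$, there is a finite projective $R$-module $M$ with commuting actions of $\Gal_F$ (continuous), $\cH$ and $U$, and with the following properties.
\begin{enumerate}
\item $M_0$ is the generalized eigenspace for $\cH=\lambda$, $U=1$ in $\Hom_I(\cA_0,\Pi)$, and $U-1$ is topologically nilpotent on $M$.
\item There are equivariant inclusions $M_s\subset\Hom_I(\cA_s,\Pi)$ and $M_A\subset\Hom_I(\cA_A,\Pi)$. The reduction $M_A\to M_0$ is restriction to $\epsilon\cA_A\cong\cA_0$.
\item If all $n_\sigma\ge0$, then $M_0$ maps onto the corresponding generalized eigenspace in $\Hom_I(\cP,\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=E\otimes_{\co_E}\co_E[[I]]$, and let $\Pi'$ be the dual of $\Pi$, a finitely generated $\Lambda$-module. For a Banach representation $\cA$ of $I$ with central character $\omega$, put $N(\cA)=\cA\otimes_\Lambda\Pi'$. The group $H\co^\times$ has finite index in $I$. So (H1) shows that $N(\cA)$ is a direct summand of $\cA^{\oplus r}$, functorially in $\cA$, and that its continuous dual is $\Hom_I(\cA,\Pi)$. The group $\Gal_F$ acts on $N(\cA)$ with continuous orbits, because $\co_E[[I]]$ acts continuously on $\cA$.

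Take for $\cA$ the orthonormalizable $R$-module $\cA_R$ attached to the coordinates of $\Omega$. The operator \eqref{eq:U} is the transpose of
\[
f\otimes\mu\longmapsto\sum_b(\chi_2\xi_{s,1}^{-1})(\varpi)\,f(b+\varpi x)\otimes h_b\mu .
\]
This is compact, since $f\mapsto f(b+\varpi x)$ is compact and $\mu$ need only run through a finite set of generators. By Riesz theory \cite[\S\S3--4]{Bu}, after shrinking $\Omega$ the generalized $1$-eigenspace at $0$ extends to a finite projective direct summand of $N(\cA_R)$, stable under all our operators. Shrinking again, Hensel's lemma in the finite $R$-algebra generated by $\cH$ splits off the part belonging to $\lambda$. Let $M$ be its $R$-dual. The characteristic polynomial of $U-1$ on $M$ is a power of the variable at $0$, so a last shrinking makes $U-1$ topologically nilpotent. This gives (1).

Part (2) follows on identifying $A$-linear forms with $E$-linear forms through the coefficient of $\epsilon$. Part (3) is dual to the injectivity of $N(\cP)\to N(\cA_0)$.
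\end{proof}

By (1), $\xi=\xi_{s,U}$ extends to a character of $\Gal_L$ with values in $R[U]^\times\subset\End_R(M)$. Twist the action of $\Gal_L$ on $M$ by $\xi^{-1}$, and put
\[
D=D_{\rig}\big(M(\xi^{-1})\big)\otimes\cR_E(\chi_1^{-1}),\qquad m=\tfrac12\operatorname{rank}M .
\]

\begin{proposition}\label{prop:D}
\begin{enumerate}
\item $\dim H^0(D_0)\ge m$. If equality holds, then $H^0(D_A)\to H^0(D_0)$ is onto for every tangent vector at $0$.
\item For $\sigma\notin J$, every such $D_A$ is $\sigma$-de Rham.
\item For $\sigma\in J$, we have $\nabla(\nabla+n_\sigma+1+2s_\sigma)=0$ on $D_\sigma/t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $s$ \emph{good} if its coordinates are sufficiently large and sufficiently divisible positive integers. The good points are Zariski dense in $\Omega$. Let $s$ be good, and put $s_\sigma=0$ for $\sigma\notin J$. Then $\chi_{s,u}$ is spherical, and $\cA_s$ contains the corresponding space $\cP_s$ of polynomials of degrees at most $n_\sigma+2s_\sigma$.

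Since $\Pi$ and $\xi_{s,1}$ are unitary, \eqref{eq:U} shows that the norm of $U$ on $\Hom_I(\cA_s/\cP_s,\Pi)$ is at most
\[
|\chi_2(\varpi)|\max_{\sigma\in J}|\varpi|^{n_\sigma+2s_\sigma+1}<1 .
\]
The eigenvalues of $U$ on $M_s$ are units. So $M_s$ injects into $\Hom_I(\cP_s,\Pi)$, which by (H3) is, over $\overline E$, a sum of spaces $\rho_f\otimes\pi_f^I$.

Suppose $U$ has a unit eigenvalue $u$ on $\pi_f^I$. By Lem.~\ref{lem:frob}, $\pi_f\otimes\cW$ is a quotient of $I_\emptyset(\chi_{s,u})$. If $\unr(a_1)\otimes\unr(a_2)$ is the smooth part of $\chi_{s,u}$, then $|a_1/a_2|$ is large. Hence $I_\emptyset(\chi_{s,u})$ is irreducible. The two eigenvalues of $U$ on the plane $\pi_f^I$ have ratio $qa_2/a_1\ne1$, so $U$ is semisimple there.

It follows that $M_s\otimes\overline E$ is a sum of $m$ representations $\rho_f$, on each of which $U$ is a scalar. By (H3), $D_s\otimes\overline E$ is a sum of $m$ crystalline modules, each with a Frobenius eigenvalue $1$ and Hodge-Tate weights $(0,\,n_\sigma+1+2s_\sigma)_\sigma$. In particular $\dim H^0(D_s)\ge m$.

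We now use density. In (F1), the minors of $d$ of size $\operatorname{rank}P^0-m+1$ vanish at good points, hence everywhere. So $\dim H^0(D_0)\ge m$. In the case of equality, $d$ has constant rank near $0$, and its kernel commutes with base change. This proves (1). For $\sigma\notin J$ and each $i$, a fixed polynomial with simple integer roots kills $\nabla$ on $D_\sigma/t^i$ at all good points, hence over $R$. This proves (2), by (F2). The identity in (3) holds at good points, hence over $R$.
\end{proof}

\begin{corollary}\label{cor:period}
If $\Hom_G(I_J(\chi),\hP)\ne0$, there is a non-zero map $\cR_E(\chi_1)\to D_{\rig}(\rho_\wp)$.
\end{corollary}

\begin{proof}
By Lem.~\ref{lem:frob} we have $m>0$, so $H^0(D_0)\ne0$. By (H2), $M_0$ is a successive extension of copies of $\rho$ on which $U=1$. Now use the left exactness of $H^0$.
\end{proof}

\subsection{Local-global compatibility}
From now on $\chi$ is the character \eqref{eq:chi}, and $\ul\cL\in E^{S_n}$ is the tuple of invariants of $\rho_\wp$. The following contains Thms.~\ref{thm:B} and \ref{thm:C}, since a map from a locally analytic representation to $\hP$ lands in $\hP_{\Q_p\text{-}\mathrm{an}}$.

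\begin{theorem}\label{thm:global}
\begin{enumerate}
\item $I^c_\tau(\alpha,\ul h)$ embeds in $\hP$ if and only if $\tau\in S_c$.
\item Restriction $\Hom_G(\Sigma(\alpha,\ul h,\ul\cL),\hP)\to\Hom_G(\St,\hP)$ is bijective, and every non-zero map in the first space is injective.
\item If $\ul\cL'\in E^{S_n}$ and $\Sigma(\alpha,\ul h,\ul\cL')$ embeds in $\hP$, then $\ul\cL'=\ul\cL$.
\end{enumerate}
\end{theorem}

Consider the following condition on a subset $J\subseteq S$:
\begin{equation}\tag{$*_J$}
\Hom_G\big(I_J(\chi)/I_\emptyset(\chi),\hP\big)=0 .
\end{equation}

\begin{proposition}\label{prop:key}
Condition $(*_J)$ holds if and only if $J\subseteq S_n$. For $\tau\in S_n$, every $G$-map $\St\to\hP$ extends to $\Sigma_{S_n}(\log_\tau-\cL_\tau v)$.
\end{proposition}

\begin{proof}
Suppose $(*_J)$ fails. By \eqref{eq:bgg}, some $I_{J'}(\chi^\tau)$ with $\tau\in J'\subseteq J$ maps non-trivially to $\hP$. Cor.~\ref{cor:period}, applied to $\chi^\tau$, gives a non-zero map \eqref{eq:hom} with $S'=\{\tau\}$. Thus $\tau\in S_c$.

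Now assume $(*_J)$, and let $\tau\in J$. Form $M$ and $D$ for $(J,\chi)$, and put $Y=\Hom_G(\St,\hP)\ne0$.

\smallskip
\emph{Step 1: the fibre at $0$.} The map $M_0\to\Hom_I(\cP,\Pi)$ is injective. Otherwise its kernel would contain an eigenvector for $\cH$ and $U$, contradicting $(*_J)$ by Lem.~\ref{lem:frob} and (H2). The space $\Hom_I(\cP,\St)$ is a line, spanned by the restriction of $I_\emptyset(\chi)\to\St$. So (H3) and Lem.~\ref{lem:M} (3) give $M_0=\rho\otimes Y$, with $\cH$ acting by $\lambda$ and $U$ by $1$. By \eqref{eq:hom}, $H^0(D_0)=e\otimes Y$ for a single vector $e$. Hence equality holds in Prop.~\ref{prop:D} (1).

\smallskip
\emph{Step 2: deformations of rank two.} Take the tangent vector with $s_\tau=\epsilon$ and the other coordinates zero. On $M_A$ we have $U=1+\epsilon U'$, with $U'\in\End_{\Gal_F}(M_0)=\End(Y)$. The elements of $\cH$ have a similar form. Choose $y\in Y$ and a linear form $\ell$ on $Y$ with $\ell(y)=1$. Let $\tl\rho$ be the preimage of $\rho\otimes y$ in $M_A$, modulo $\epsilon(\rho\otimes\ker\ell)$. This is a deformation of $\rho$ to $A$, on which $\cH$ and $U$ act by scalars in $A$. The character $\xi$ acts on it by $1+\epsilon\psi$, where
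\[
\psi=\log_\tau+\ell(U'y)\,v/v(\varpi).
\]

We claim that $\det\tl\rho=\det\rho$. By (H2) and Chebotarev's theorem, $g+\det\rho(g)g^{-1}$ is a scalar on $\tl\rho$ for every $g$. So is $g+\det\tl\rho(g)g^{-1}$, by Cayley-Hamilton. The determinants therefore agree whenever $\rho(g)$ is not a scalar, and these $g$ generate $\Gal_F$.

Let $\tl D$ be the subquotient of $D_A$ corresponding to $\tl\rho$. It deforms $\overline D=D_{\rig}(\rho_\wp)\otimes\cR_E(\chi_1^{-1})$, and it inherits (2) and (3) of Prop.~\ref{prop:D}. Lifting $e\otimes y$ to $H^0(D_A)$ gives a lift $\tl e\in H^0(\tl D)$ of $e$.

\smallskip
\emph{Step 3: $\tau$ is not critical.} Put $k=n_\tau+1$, and let $K$ be the generalized kernel of $\nabla$ on $\tl D_\tau/t^{k+1}$. Since $\overline D$ is de Rham, $\nabla$ kills $\epsilon K\cong K/\epsilon K$. By Prop.~\ref{prop:D} (3), $\nabla$ acts as $-k-2\epsilon$ on its generalized $(-k)$-eigenspace in $\tl D_\tau/t$. So it acts as $-2\epsilon$ on $K'=K\cap(t^k\tl D_\tau/t^{k+1})$.

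Suppose $\tau\in S_c$. Then $e$ gives a non-zero horizontal element of $t^k\overline D_\tau/t^{k+1}$, which lifts to some $f\in K'$. We get $\tl e-f\in\epsilon K$ and $\nabla(\tl e-f)=2\epsilon f\ne0$, a contradiction. This proves the first assertion.

\smallskip
\emph{Step 4: the $\cL$-invariant.} Take $J=S_n$. Then $\tl D$ is $S_c$-de Rham. Thm.~\ref{thm:local} applies with $j=\tl e$, $\nu=\prod_{\sigma\in S_c}\sigma^{n_\sigma+1}$, $\psi_1=0$ and $\psi_2=-2\psi$. It gives $\psi(p)+\cL_\tau=0$. Thus $\psi=\log_\tau-\cL_\tau v$, and $\ell(U'y)=-\cL_\tau v(\varpi)$. Since $y$ and $\ell$ were arbitrary, $U'$ is the scalar $-\cL_\tau v(\varpi)$.

By Lem.~\ref{lem:frob}, each $\phi\in M_0$ defines a map $\Phi:I_J(\chi)\to\Pi^{\cH=\lambda}$, which kills $\cF$. By the same lemma, any lift of $\phi$ to $M_A$ extends $\Phi$ from $\epsilon I_J(\chi_\psi)$ to $I_J(\chi_\psi)$. This induces an extension $\tl\Phi:\Sigma_J(\psi)\to\Pi$. For $h\in\cH$, the map $(h-\lambda(h))\tl\Phi$ factors through $\cF$, so it is zero. Hence $\tl\Phi$ takes values in $\rho\otimes\hP$. As $M_0=\rho\otimes Y$, composing with linear forms on $\rho$ extends every element of $Y$.
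\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:global}]
(1) This is Prop.~\ref{prop:key} for $J=\{\tau\}$, together with \eqref{eq:bgg} and the irreducibility of $I^c_\tau(\alpha,\ul h)$.

(2) Let $J=S_n$. By $(*_J)$ and $\Hom_G(\cF,\Pi)=0$, a map to $\hP$ from $\Sigma_J$ or from $\Sigma(\alpha,\ul h,\ul\cL)$ is determined by its restriction to $\St$. So the extensions given by Prop.~\ref{prop:key} for the various $\tau$ agree on $\Sigma_J$ and glue. This proves bijectivity.

The kernel of a non-zero map does not meet $\Sigma_J$, whose socle is $\St$. If it were non-zero, it would contain a copy of $\cF$. This would split $\Sigma_J(\psi)$ for a non-trivial combination $\psi$ of the $\log_\tau-\cL_\tau v$, contrary to Lem.~\ref{lem:nonsplit}.

(3) Let $\Phi$ be the restriction of the embedding to $\Sigma_J$. The $\psi$ for which $\Phi$ extends to $\Sigma_J(\psi)$ form a vector space. It contains $\log_\tau-\cL'_\tau v$ by hypothesis, and $\log_\tau-\cL_\tau v$ by (2). If $\cL'_\tau\ne\cL_\tau$, it contains $v$. Then $\Phi|_{\St}$ extends to the locally algebraic subrepresentation $\Sigma_\emptyset(v)\subset\Sigma_J(v)$. By (H3) the image lies in a sum of copies of $\St$, so $\Sigma_\emptyset(v)$ retracts onto $\St$. This contradicts Lem.~\ref{lem:nonsplit}.
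\end{proof}

\appendix
\section{Specializing partially de Rham families}\label{app}
In \cite{Di}, a rank $2$ family $V$ over $R$ is called $\sigma$-de Rham if $\Delta=D_{\dR}(V)_\sigma$ is locally free of rank $2$. It is used there without comment that this passes to tangent vectors at a de Rham point $z$. Here is a verification.

Let $D=D_{\rig}(V)$. In the notation of (F2), $\Delta=D_\sigma[1/t]^\Gamma$ by \cite[\S4.2]{Bel}. Since $R$ has finitely many associated primes, $\det(\nabla+i\mid D_\sigma/t)$ is not a zero divisor for $i\gg0$. So $L_n\otimes_L\Delta$ injects into $t^{-i}D_\sigma/t^iD_\sigma$ for $i\gg0$.

Pass to the completed local ring $\widehat R_z$. The image then lies in the direct summand $K$ on which $\nabla$ is nilpotent modulo the maximal ideal. This summand is locally free of rank $2$ over $L_n\otimes_{L,\sigma}\widehat R_z$. An injection between locally free modules of equal rank has cokernel killed by a non-zero-divisor. Hence $\nabla=0$ on $K$. Along a tangent vector at $z$, the module $K$ specializes to the generalized kernel of $\nabla$ on $D_\sigma[1/t]$, and so provides a horizontal basis.

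\end{document}
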